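\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{The critical state of activated random walks\\ on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levine and Silvestri conjectured that activated random walks organize themselves into an infinite-volume critical state, and that this state is hyperuniform. We prove these predictions for the hierarchical version of the model. In every spectral dimension larger than two and for every sleeping rate, the stationary states of finite sets converge along all exhaustions. The limit has the critical density and is also the local limit of the point-source aggregate. In spectral dimensions between two and four, with a large branching number, it is hyperuniform and is the limit of the subcritical Poisson states. The proofs apply weak stabilization to whole blocks. The conjectures for nearest-neighbor jumps on $\Z^d$ are not settled here.
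\end{abstract}

\section{Introduction}\label{sec:intro}

In the activated random walk (ARW) model each particle is either active or sleeping. Active particles jump independently at rate $1$ according to a given kernel. An active particle that is alone at its vertex falls asleep at rate $\lambda>0$, and it sleeps until another particle arrives there. Take a finite set $V$, put one active particle on each of its vertices, delete the particles that jump out of $V$, and wait until all the others sleep. We write $\pi_V$ for the law of the resulting configuration $\xi\in\{0,1\}^V$. It is the stationary law of the Markov chain that repeatedly adds a particle to $V$ and stabilizes~\cite{LL}.

ARW is expected to reach one and the same critical state no matter how it is prepared. Levine and Silvestri~\cite{LS} made this precise on $\Z^d$. They conjectured that three families of measures have local limits: the stationary states $\pi_V$ as $V$ grows (Conjecture~13), the stabilization of many particles started at the origin (Conjecture~3), and the stabilization of a configuration whose density increases to the critical one (Conjecture~9). They then asked (Question~14) whether
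\begin{equation}\label{eq:question}
\text{the three limits are the same measure $\pi$.}
\end{equation}
They also conjectured that $\pi$ has the critical density (Conjectures~12 and~15), that denser regions are exponentially unlikely (Conjecture~20), and that $\pi$ is \emph{hyperuniform}: the variance of the number of particles in a box is at most a power less than one of its volume (Conjecture~26).

The available results concern densities. On $\Z$, the stationary density converges to the critical density~\cite{HJJ,Forien}, and the density is also close to critical locally~\cite{HRS,JJM}. On the complete graph the fluctuations of the number of particles are understood~\cite{JMT,JKM}. Apart from directed jumps, for which $\pi_V$ is a product measure, we know of no kernel for which the literature establishes one of the limits in~\eqref{eq:question}. We also know of none for which it establishes hyperuniformity in infinite volume.

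We study these problems on Dyson's hierarchical lattice~\cite{Dyson}, a standard testing ground for critical phenomena; see~\cite{Hut} for percolation. Fix an integer $B\geq2$ and a real number $K>1$, and let $\HH=\{0,1,2,\dots\}$. A \emph{$k$-block} is a set $\{jB^k,\dots,(j+1)B^k-1\}$. For $k\geq1$ it is the union of $B$ blocks of level $k-1$, its \emph{children}. Let $V_k$ be the $k$-block of the origin, and let $h(x,y)$ be the least level of a block containing $x$ and $y$. An \emph{automorphism} is a bijection that preserves $h$, and these act transitively. A jumping particle chooses a level $\ell\geq1$ with $P(\ell>k)=K^{-k}$ and lands uniformly in its current $\ell$-block.

This walk has spectral dimension $2\log B/\log K$, and it is transient exactly when $K<B$. The case $B=b^d$, $K=b^2$ is the hierarchical counterpart of simple random walk on $\Z^d$: blocks are cubes of side $b^k$, and for $d\geq3$ the Green function decays like the distance to the power $2-d$. \emph{Throughout the paper we assume $1<K<B$, and $\lambda>0$ is arbitrary.} Our first theorem constructs the critical state.

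\begin{theorem}\label{theo:limit}
There is an automorphism-invariant probability measure $\pi$ on $\{0,1\}^\HH$ such that $\pi_V\to\pi$ along every exhaustion of $\HH$ by finite sets. More precisely, there is $C=C(B,K)$ such that, if $r\leq n$, $V\supseteq V_{n+1}$, and $f$ is a function of the configuration in $V_r$ with $|f|\leq1$, then
$$|\pi_V(f)-\pi(f)|\leq C(K/B)^{(n-r)/2}.$$
Moreover, $|\Cov_\pi(\xi(x),\xi(y))|\leq C(K/B)^{h(x,y)}$ for all $x,y$.
\end{theorem}

The next theorem says that $\pi$ appears wherever there has been a lot of activity. The \emph{odometer} counts the topplings at each vertex, and ARW \emph{fixates} if the odometer is finite; see Section~\ref{sec:DF}.

\begin{theorem}\label{theo:universal}
For each $i$, let $\eta_i$ be a possibly random configuration of active particles, and let $U_i$ be a finite set or all of $\HH$. In the second case assume that $\eta_i$ fixates almost surely. Suppose that each vertex lies in all but finitely many $U_i$, and that the odometer at the origin in the stabilization of $\eta_i$ in $U_i$ tends to infinity in probability. Then the final configuration converges in law to $\pi$.
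\end{theorem}

In particular, the aggregate formed by $i$ particles started at the origin converges locally to $\pi$, since the origin topples at least $i-1$ times. Our third theorem identifies the density. Write $N_n$ for the number of particles in $V_n$, and put $\zeta_c=\pi(\xi(0)=1)$.

\begin{theorem}\label{theo:density}
ARW started from i.i.d.\ numbers of active particles with finite mean $\zeta$ fixates almost surely if $\zeta<\zeta_c$, and almost surely does not fixate if $\zeta>\zeta_c$. For every $\epsilon>0$ there is $c>0$ such that $\pi(|N_n-\zeta_cB^n|>\epsilon B^n)\leq e^{-cB^n}$ for all large $n$.
\end{theorem}

Our last theorem concerns spectral dimensions between two and four. It includes the counterpart $B=b^3$, $K=b^2$ of $\Z^3$ when $b$ is large.

\begin{theorem}\label{theo:hyper}
For every $\epsilon>0$ there is $B_0$ such that the following hold whenever $B\geq B_0$ and $B^{1/2+\epsilon}\leq K\leq B^{1-\epsilon}$.
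\begin{enumerate}
\item[(i)] The measure $\pi$ is hyperuniform: $\Var_\pi(N_n)\leq C(B,K)\,|V_n|^{1-\delta}$, where $\delta=\log4/\log B$.
\item[(ii)] The stabilization of i.i.d.\ Poisson$(\zeta)$ active particles converges in law to $\pi$ as $\zeta\up\zeta_c$.
\end{enumerate}
\end{theorem}

In this range, therefore, \eqref{eq:question} has a positive answer for Poisson initial data.

\begin{remark}
The conjectures of~\cite{LS} are stated for simple random walk on $\Z^d$, and we do not prove them there. Our arguments use that a block has a single entrance, whereas a box of $\Z^d$ has many. We also do not treat the recurrent case $K\geq B$, or initial configurations that contain sleeping particles.
\end{remark}

The main tool is the weak stabilization of Stauffer and Taggi~\cite{ST}. They set one vertex aside, stabilize the rest, and use the Green function to bound the number of chances that the vertex has to keep a particle (the word ``chance'' is from~\cite{JKM2}). This gives estimates on the density of sleeping particles. We set aside the entrance of a block instead. At any fixed number of entries the $B$ children of the block are independent, and the Green function bounds the factor by which stopping can bias their joint law. Averaging over the children divides a variance by $B$, and the bias multiplies it by at most $K$. Transience is exactly what makes this a contraction. When $K$ is much larger than $\sqrt B$, the number of particles kept by a block behaves like the maximum of many nearly Gaussian trials, and so it fluctuates less than a single trial. For one level this is the mechanism seen on the complete graph in~\cite{JMT,JKM}. We show that it can be iterated over all levels.

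Section~\ref{sec:DF} sets up the representation of the model. Section~\ref{sec:weak} contains the weak stabilization estimates (Theorem~\ref{theo:weak}). The four theorems above are proved in Sections~\ref{sec:limit}--\ref{sec:hyper}.

\section{Diaconis--Fulton representation}\label{sec:DF}

We split each jump into short moves through auxiliary sites called \emph{gates}. Every block $W$ of level at least $1$ has two gates, $W^\up$ and $W^\dn$. For a $0$-block we put $\{x\}^\dn=x$. Every vertex and gate carries a stack of i.i.d.\ instructions, and the stacks are independent.
\begin{itemize}
\item At a vertex, an instruction is a sleep instruction with probability $\lambda/(1+\lambda)$. Otherwise it sends a particle to $W^\up$, where $W$ is the $1$-block of the vertex.
\item At $W^\up$, an instruction sends a particle to $W^\dn$ with probability $1-1/K$. Otherwise it sends the particle to the upward gate of the parent of $W$.
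\item At $W^\dn$, an instruction sends a particle to $U^\dn$ for a uniformly chosen child $U$.
\end{itemize}
To \emph{topple} a site is to use its next instruction. A sleep instruction has an effect only on a particle that is alone. A toppling is \emph{legal} if the site holds an active particle, and particles at gates are always active. To \emph{stabilize} $\eta$ in a finite set $V\subset\HH$ is to topple legally until no active particle is left, deleting particles that arrive at vertices outside $V$. If the gates are emptied after each jump, this is the usual representation of ARW with our kernel.

We use the following standard properties; see~\cite{RS} and \cite[Section~2]{Rolla}.

\begin{lem}[Abelian property and least action]\label{lem:abelian}
The final configuration and the odometer, which counts the topplings of each site, do not depend on the order of the legal topplings. The odometer is nondecreasing in $V$ and under the addition of particles. If some particles are forced to move by ignoring sleep instructions, and the system is then stabilized, the odometer can only increase.
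\end{lem}

After any procedure that looks only at the instructions it uses, the unused instructions are again independent with their original laws.

The odometer on $\HH$ is the increasing limit of the odometers in $V_n$. Every stack contains each possible instruction infinitely often, so almost surely this limit is either finite everywhere or infinite everywhere. In the first case ARW fixates, and the final configurations in $V_n$ converge pointwise. This happens almost surely when there are finitely many particles.

The \emph{closed block} $W$ consists of the vertices of $W$ and the gates of all blocks contained in $W$, including $W$ itself. A particle that leaves these sites is deleted. Let $\pi_k$ be the law obtained by stabilizing one active particle per vertex in a closed $k$-block. The \emph{interior} of a $(k+1)$-block $W$ is the union of its $B$ closed children. Particles enter it only from $W^\dn$ and leave it only to $W^\up$. We set
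$$\nu_{k+1}=\pi_k^{\otimes B}.$$
Part (i) of the next lemma is due to Levine and Liang~\cite{LL}, and part (ii) appears in~\cite{Forien}.

\begin{lem}\label{lem:sampling}
Consider a finite set $V$ or a closed $k$-block, with stationary law $\pi_V$ or $\pi_k$. Start with finitely many particles, all active, at vertices or gates.
\begin{enumerate}
\item[(i)] If every vertex holds a particle, the final configuration has the stationary law.
\item[(ii)] In any case, the final number of particles is stochastically at most the stationary number.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), keep one particle at each vertex and move the others one at a time until they are deleted. This is legal because they are never alone at a vertex. For (ii), add a particle at each vertex, force the added particles to move until they are deleted, and then stabilize. This leaves as many particles, in law, as the original configuration does. By Lemma~\ref{lem:abelian} it leaves no more than the legal stabilization of the enlarged configuration, to which (i) applies.
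\end{proof}

\begin{lem}\label{lem:green}
A single walk started at $W^\dn$ visits $W^\dn$ on average $K$ times in the closed block $W$, and on average $g:=K(B-1)/(B-K)$ times in $\HH$.
\end{lem}
\begin{proof}
After each visit the walk reaches $W^\up$, from where it returns at once with probability $1-1/K$. This gives the first claim. Let $W_j$ be the $j$th ancestor of $W$. After its first arrival at $W_j^\up$, the walk makes on average $K-1$ visits to $W_j^\dn$ before it leaves the closed block $W_j$. Each of these produces on average $(K/B)^j$ visits to $W^\dn$ before the next arrival at $W_j^\up$. The total is $K+(K-1)\sum_{j\geq1}(K/B)^j=g$.
\end{proof}

\section{Weak stabilization}\label{sec:weak}

In this section $W$ is a block of level $n\geq1$. Inequalities between measures are understood setwise, and $\|\cdot\|$ is the total variation distance.

\begin{theorem}\label{theo:weak}
Let $V\supseteq W$ be finite.
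\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{eq:dom}
\pi_n\leq K\nu_n\qquad\text{and}\qquad \pi_V|_W\leq g\,\nu_n.
\end{equation}
\item[(ii)] Stabilize a configuration $\eta$ of active particles in $V$. Let $T$ be the odometer at $W^\dn$, and let $j_0\geq|W|$ be an integer. There is a probability measure $\sigma\leq g|W|\,\nu_n$, invariant under the automorphisms of $W$, whose distance from the law of the final configuration in $W$ is at most
$$P(T<j_0)+|W|e^{-j_0/|W|}.$$
\end{enumerate}
\end{theorem}

\begin{definition}[weak stabilization]
To \emph{weakly stabilize} with respect to $W$ is to topple legally all sites other than $W^\dn$, for as long as possible.
\end{definition}

We stabilize by weakly stabilizing, toppling $W^\dn$ once, weakly stabilizing again, and so on until $W^\dn$ is empty. Let $\xi_j$ be the configuration obtained in $W$ by sending $j$ particles from $W^\dn$ into the interior and stabilizing the interior. It is defined for every $j\geq0$ and depends only on the stacks of $W^\dn$ and of the interior. The final configuration in $W$ is $\xi_T$.

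Suppose that every vertex of $W$ starts with an active particle. Then, by Lemma~\ref{lem:sampling}, $(\xi_j)_{j\geq0}$ is a stationary Markov chain with marginal $\nu_n$. Its law is invariant under the automorphisms of $W$. Let $g_V\leq g$ be the mean number of visits to $W^\dn$ of a walk started there and deleted on landing outside $V$.

\subsection{Proof of Theorem~\ref{theo:weak}(i)}

The argument is a relative of the ballot theorem for processes with stationary increments~\cite{Takacs}. Start with one active particle at each vertex of $V$ and $i$ more particles at $W^\dn$. Let $T_i$ be the odometer at $W^\dn$, using the same stacks for all $i$. Each added particle forces at least one more toppling, so $T_0<T_1<\cdots$. By Lemma~\ref{lem:sampling}, every $\xi_{T_i}$ has law $\pi_V|_W$.

Move the $i$ added particles first, until they are deleted. This shows that $T_i$ is distributed as $T_0$ plus a sum of $i$ i.i.d.\ variables of mean $g_V$. Hence $T_i/i\to g_V$ in probability. For any event $A$ and any $g'>g_V$,
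$$i\,\pi_V|_W(A)=E\sum_{l=1}^i\mathbf 1\{\xi_{T_l}\in A\}\leq(g'i+1)\,\nu_n(A)+i\,P(T_i>g'i).$$
Divide by $i$, let $i\to\infty$, and then let $g'\dn g_V$. This gives the second inequality in~\eqref{eq:dom}. The same proof in the closed block, where $K$ takes the place of $g_V$, gives the first.\qed

\subsection{Proof of Theorem~\ref{theo:weak}(ii)}

Call \emph{exterior} the set of sites other than $W^\dn$ and those of the interior. Add $i$ particles at $W^\up$ and stabilize the exterior, and let $R(i)$ be the number of particles that arrive at $W^\dn$. The function $R$ is nondecreasing and independent of $(\xi_j)$. If $\eta$ has $a$ particles in $W$, then
$$T=\min\{j\geq0: R(a+j-|\xi_j|)\leq j\}.$$
Let $T'$ be the same minimum taken over $j\geq j_0$, so that $T'=T$ on $\{T\geq j_0\}$. Since $0\leq|\xi_j|\leq|W|$, we have $T^-\leq T'\leq T^+$, where
$$T^-=\min\{j\geq j_0:R(a+j-|W|)\leq j\},\qquad T^+=\min\{j\geq j_0:R(a+j)\leq j\}.$$
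These two times depend only on the exterior. We claim that
\begin{equation}\label{eq:chances}
E[T^+-T^-+1]\leq g|W|.
\end{equation}

Add particles at $W^\up$ one at a time, and force each to move until it reaches $W^\dn$ or is deleted. They reach $W^\dn$ independently, each with probability $1-1/g_V$. In particular $R(i)$ is at most $|\eta|$ plus the number of successes among the first $i$ such walks, which shows that $ET^\pm<\infty$. Now stop once $|W|$ of the walks have been deleted. The number $S$ that have reached $W^\dn$ has mean $(g_V-1)|W|$.

All particles of $\eta$ are active, so these walks leave them as they were. Let $\tilde R$ be computed from the unused instructions. It has the law of $R$, and Lemma~\ref{lem:abelian} gives
$$R(i+S+|W|)\leq S+\tilde R(i)\qquad\text{for all }i\geq0.$$
Let $\tilde T^-$ be defined from $\tilde R$, and take $i=a+\tilde T^--|W|$. We get $R(a+j)\leq j$ for $j=\tilde T^-+S$. Thus $T^+\leq\tilde T^-+S$, and~\eqref{eq:chances} follows.

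Route the first $j_0$ particles from $W^\dn$ down to vertices before toppling anything else in the interior. Let $\mathcal F$ be the event that every vertex of $W$ receives one of them, so that $P(\mathcal F^c)\leq|W|e^{-j_0/|W|}$. Given $\mathcal F$, the process $(\xi_j)_{j\geq j_0}$ is the stationary chain and is independent of $R$.

Let $\sigma$ be the law of $\xi_{T'}$ given $\mathcal F$. It is invariant under the automorphisms of $W$, because $T'$ depends on the chain only through the numbers $|\xi_j|$. By~\eqref{eq:chances},
$$\sigma(A)\leq\sum_{j\geq j_0}P(T^-\leq j\leq T^+)\,\nu_n(A)\leq g|W|\,\nu_n(A).$$
Finally, the law of $\xi_T$ is within $P(T<j_0)+P(\mathcal F^c)$ of $\sigma$.\qed

\section{Proof of Theorem~\ref{theo:limit}}\label{sec:limit}

Let $f$ be a function of the configuration in $V_r$, with $|f|\leq1$. For a block $W$ of level at least $r$, let $f_W$ be the average of the translates of $f$ to the $r$-blocks inside $W$. A measure that is invariant under the automorphisms of $V_n$ gives the same mean to $f$ and to $f_{V_n}$. This applies to $\pi_n$, to $\nu_n$, and to $\pi_V$ when $V\supseteq V_n$.

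\begin{proof}[Proof of Theorem~\ref{theo:limit}]
For $n\geq r$ put $a_n=\pi_n(f)$ and $v_n=\Var_{\pi_n}(f_{V_n})$. Under $\nu_{n+1}$ the variable $f_{V_{n+1}}$ has mean $a_n$ and variance $v_n/B$. By~\eqref{eq:dom},
\begin{equation}\label{eq:contract}
v_{n+1}+(a_{n+1}-a_n)^2=\pi_{n+1}\big((f_{V_{n+1}}-a_n)^2\big)\leq\frac KB\,v_n.
\end{equation}
Hence $v_n\leq(K/B)^{n-r}$, and $a_n$ converges to a limit $a$ with $|a_n-a|\leq C(K/B)^{(n-r)/2}$. If $V\supseteq V_{n+1}$, then~\eqref{eq:dom} also gives
\begin{equation}\label{eq:varV}
\pi_V\big((f_{V_{n+1}}-a_n)^2\big)\leq\frac gB\,(K/B)^{n-r}.
\end{equation}
Therefore $|\pi_V(f)-a|\leq C(K/B)^{(n-r)/2}$. This holds for every local $f$, so $\pi_V$ converges to a measure $\pi$ that does not depend on the exhaustion. Automorphisms map exhaustions to exhaustions, so $\pi$ is invariant. Passing to the limit in~\eqref{eq:dom} yields
\begin{equation}\label{eq:dompi}
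\pi|_{V_n}\leq g\,\nu_n\qquad\text{for all }n\geq1.
\end{equation}

Let $w_n=\Var_\pi(N_n/B^n)$. By~\eqref{eq:varV} with $f=\xi(0)$, we have $w_n\leq C(K/B)^n$. If $c_n$ is the covariance of $\xi(x)$ and $\xi(y)$ when $h(x,y)=n\geq1$, then $w_n=w_{n-1}/B+(1-1/B)c_n$. This gives the bound on $c_n$.
\end{proof}

We will also need an exponential estimate.

\begin{lem}\label{lem:LD}
For every $f$ as above and every $\epsilon>0$ there is $c>0$ such that, for all large $n$,
$$\nu_n\big(|f_{V_n}-\pi(f)|>\epsilon\big)\leq e^{-cB^n}.$$
\end{lem}
\begin{proof}
Call a $k$-block $U$ bad if $|f_U-\pi(f)|>\epsilon/2$. Its probability $\delta_k$ under $\pi_k$ tends to $0$ by the previous proof. Fix $k\geq r$ with $2K\delta_k^{\epsilon/4}\leq e^{-1}$, let $n>k$, and put $b=B^{n-k}$. There are at most $b$ blocks of level larger than $k$ in $V_n$, so repeated use of~\eqref{eq:dom} gives $\nu_n\leq K^b\pi_k^{\otimes b}$. The event in the lemma requires at least $\epsilon b/4$ bad blocks. Its probability is therefore at most $K^b2^b\delta_k^{\epsilon b/4}\leq e^{-b}$.
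\end{proof}

\section{Proof of Theorem~\ref{theo:universal}}\label{sec:universal}

Fix $f$ as in Section~\ref{sec:limit}, $\epsilon>0$ and a large $n$. Let $W=V_n$. Write $\xi^{(i)}$ for the final configuration of the $i$th system, and $T^{(i)}$ for its odometer at $W^\dn$.

We first check that $T^{(i)}\to\infty$ in probability. If $T^{(i)}<j_0$, then $V_n^\up$ has not used the $j_0$th downward instruction of its stack. This bounds the number of upward instructions used at $V_{n-1}^\up$, and so on down to the origin. Thus the odometer at the origin is at most an almost surely finite variable that depends only on $j_0$, $n$ and the stacks. By hypothesis this has probability tending to $0$.

Suppose that $U_i$ is finite and contains $W$. Apply Theorem~\ref{theo:weak}(ii) conditionally on $\eta_i$. We have $\sigma(f)=\sigma(f_W)$, and Lemma~\ref{lem:LD} controls $f_W$ under $\sigma\leq gB^n\nu_n$. Hence
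$$\big|Ef(\xi^{(i)})-\pi(f)\big|\leq2P(T^{(i)}<j_0)+2B^ne^{-j_0/B^n}+\epsilon+2gB^ne^{-cB^n}.$$
If $U_i=\HH$, the same bound follows by applying this in $V_l$ and letting $l\to\infty$. Now let $i\to\infty$, then $j_0\to\infty$, then $n\to\infty$, and finally $\epsilon\to0$.\qed

\section{Proof of Theorem~\ref{theo:density}}\label{sec:density}

The large deviation bound follows from Lemma~\ref{lem:LD} and~\eqref{eq:dompi}. Fixation is an automorphism-invariant event of an i.i.d.\ field, and any finite set of sites can be moved off itself by an automorphism. So fixation has probability $0$ or $1$.

Suppose that ARW does not fixate. Then the odometer at the origin in $V_n$ tends to infinity. By Theorem~\ref{theo:universal}, the probability that the origin is occupied after stabilizing $V_n$ tends to $\zeta_c$. By symmetry this probability is the expected final density in $V_n$, which is at most $\zeta$. Hence $\zeta\geq\zeta_c$. This step follows the mass balance argument of~\cite{ST}.

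Now let $\zeta>\zeta_c$ and $\epsilon=(\zeta-\zeta_c)/2$. Stabilizing the interior of $V_n$ alone sends at least $\epsilon B^n$ particles to $V_n^\up$, almost surely for all large $n$. This follows from the strong law of large numbers, Lemmas~\ref{lem:sampling}(ii) and~\ref{lem:LD}, and the Borel--Cantelli lemma. Put $\epsilon'=\epsilon(1-1/K)/2$. Chernoff bounds and Borel--Cantelli give two more facts, almost surely for all large $n$:
\begin{itemize}
\item at least $\epsilon'B^n$ of these particles go on to $V_n^\dn$;
\item for every $j\geq\epsilon'B^{n+1}$, at least $(1-n^{-2})j/B$ of the first $j$ instructions at $V_{n+1}^\dn$ point to $V_n^\dn$.
\end{itemize}
Let $d_n$ be the odometer at $V_n^\dn$ for the system on $\HH$. Adding the arrivals from $V_n^\up$ and from $V_{n+1}^\dn$, we obtain
$$\frac{d_n}{B^n}\geq\epsilon'+(1-n^{-2})\frac{d_{n+1}}{B^{n+1}}$$
for all large $n$. Since $\prod_{n\geq2}(1-n^{-2})>0$, this forces $d_n=\infty$.\qed

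\section{Proof of Theorem~\ref{theo:hyper}}\label{sec:hyper}

Put $L=\log B$ and $H=K/\sqrt B$, so that $B^\epsilon\leq H\leq B^{1/2-\epsilon}$. All inequalities in this section are claimed for $B\geq B_0(\epsilon)$. Until Section~\ref{sec:conclusion}, $c$ and $C$ denote absolute constants.

In a closed $k$-block $W$, add particles at $W^\dn$ at rate $1$ and stabilize instantly after each addition. This Markov chain has stationary law $\pi_k$. Let $P^k_t$ be its semigroup, let $X_k(t)$ be its number of particles in stationarity, and set
$$\beta_k(t)=\sum_\xi\pi_k(\xi)\,\|P^k_t(\xi,\cdot)-\pi_k\|,\qquad s_k=(\sqrt B/2)^k.$$
The function $\beta_k$ is nonincreasing.

\begin{prop}\label{prop:induction}
For every $k\geq0$ and every $x\geq L^2$,
$$\text{\rm(a) }\ \Var X_k\leq s_k^2,\qquad\text{\rm(b) }\ P(|X_k-EX_k|>xs_k)\leq e^{-x},\qquad\text{\rm(c) }\ \beta_k(xs_k)\leq e^{-x}.$$
\end{prop}

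For $k=0$ this is clear, because $X_0\in\{0,1\}$ and each addition resamples it. We assume the proposition at level $k$ and prove it at level $k+1$. Write $s=s_k$, $s'=s_{k+1}=\sqrt Bs/2$ and $v=\Var X_k$. Let $W$ be a closed $(k+1)$-block, and let $N$ be its number of particles under $\pi_{k+1}$.

\subsection{The block as a first passage problem}

Regard $W^\up$ as a queue. Topple it at rate $K/(K-1)$, and after each toppling stabilize everything else. Particles then enter the interior at rate $1$ and leave the block at rate $1/(K-1)$, according to independent Poisson processes. Continue both processes forever, as if the queue never emptied.

Let $\Sigma(t)$ be the number of particles in the interior, $D(t)$ the number of departures, and $e_i$ the time of the $i$th departure, with $e_0=0$. The children evolve as independent copies of the level $k$ chain slowed down by a factor $B$, and they are independent of $D$. If the interior is stable at time $0$ and the block holds $\ell$ particles in total, then the stabilization ends at
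$$\tau(\ell)=\inf\{t\geq0:\Sigma(t)+D(t)\geq\ell\},$$
with $\ell-D(\tau(\ell))$ particles left.

Unless stated otherwise, the interior starts from $\nu_{k+1}$. It is then stationary, and we write $\bar\Sigma=E\Sigma(0)$. For any integer $\ell$, let $\Psi_\ell$ be the law of the interior at time $\tau(\ell)$. If $\ell\geq|W|$, then $\Psi_\ell=\pi_{k+1}$. Indeed, start with one active particle per vertex and $\ell-|W|$ particles in the queue, stabilize the interior first, and apply Lemma~\ref{lem:sampling}.

\begin{lem}\label{lem:passage}
For every integer $\ell$,
\begin{equation}\label{eq:Psi}
\|\Psi_\ell-\pi_{k+1}\|\leq P(N>\ell).
\end{equation}
Moreover, let $z$ be an integer, let $m,I$ be positive integers, and put $M=\sup_{0\leq t<e_m}\Sigma(t)$. Then
\begin{equation}\label{eq:window}
P(N\leq z-2m)\leq P(M<z-m),\qquad P(z+m<N\leq z+m+Im)\leq I\,P(M>z+m).
\end{equation}
\end{lem}
\begin{proof}
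The process restarted at a time $e_i$ has the same law as the original one. Take $i\geq0$ with $\ell+i\geq|W|$. If $\tau(\ell+i)\geq e_i$, then $\tau(\ell+i)$ is the passage time to level $\ell$ of the restarted process. Otherwise more than $\ell$ particles are left at time $\tau(\ell+i)$. This proves~\eqref{eq:Psi}.

For~\eqref{eq:window}, take $\ell$ large and realize $N$ as $\Sigma(\tau(\ell))=\ell-D(\tau(\ell))$. Call each interval $[e_i,e_{i+m})$ a batch. The supremum of $\Sigma$ over a batch has the law of $M$. If $\Sigma$ reaches $z-m$ during the batch with $i=\ell-z+m$, then $\tau(\ell)<e_{i+m}$, and so $N>z-2m$. If $z+m<N\leq z+m+Im$, then $\tau(\ell)$ lies in one of $I$ batches whose indices are deterministic, and $\Sigma$ exceeds $z+m$ in that batch.
\end{proof}

\subsection{Tails and mixing}

Let $Z_1,\dots,Z_B$ be i.i.d.\ centered variables with variance $w$, such that $P(|Z_1|>2xs)\leq2e^{-x}$ for $x\geq L^2$. By Cauchy--Schwarz, for $j\geq2$,
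\begin{equation}\label{eq:trunc}
E\big[|Z_1|^j;\,|Z_1|>2L^2s\big]\leq e^{-L^2/3}\,j!\,(CL^2s)^j.
\end{equation}
Hence $E|Z_1|^j\leq\frac12j!\,(w+\frac12s^2L^{-10})(CL^2s)^{j-2}$. Bernstein's inequality~\cite[Corollary~2.11]{BLM} gives
\begin{equation}\label{eq:bernstein}
P\Big(\Big|\sum_{i=1}^BZ_i\Big|>y\Big)\leq2\exp\Big(-\frac{y^2}{2Bw+Bs^2L^{-10}+CL^2sy}\Big).
\end{equation}

\begin{proof}[Proof of {\rm(b)} at level $k+1$]
Apply~\eqref{eq:bernstein} to $\Sigma(0)-\bar\Sigma$ with $y=xs'$. The exponent is at least $c\min\{x^2,x\sqrt B/L^2\}$. Since $\pi_{k+1}\leq K\nu_{k+1}$ and $K\leq e^L$, we obtain
\begin{equation}\label{eq:crude}
P(|N-\bar\Sigma|>xs')\leq e^{-100x}\qquad\text{for all }x\geq L.
\end{equation}
Thus $|EN-\bar\Sigma|\leq2Ls'$, and (b) follows.
\end{proof}

\begin{proof}[Proof of {\rm(c)} at level $k+1$]
Adding particles at $W^\dn$ at rate $1$ has the same effect as adding them to the queue at rate $K/(K-1)$. So the state at time $xs'$ is obtained from the initial state $\omega\sim\pi_{k+1}$ by putting a Poisson number $a$ of particles in the queue and stabilizing. The mean of $a$ is at least $xs'$. Let $i=\lceil xs'/4\rceil$. Then $a\geq2i$ except with probability $e^{-cxs'}$, and we condition on such a value of $a$. We compare the final law given $\omega$ with $\pi_{k+1}$ in three steps, and average each error over $\omega$.

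First, the stabilization ends before $e_i$ only if the final state has more than $|\omega|+i$ particles. The initial and final states both have law $\pi_{k+1}$, so by~\eqref{eq:crude} this has probability at most $2e^{-12x}$. Otherwise the final state is that of the process restarted at $e_i$ with level $|\omega|+a-i$.

Second, we replace the interior at time $e_i$ by an independent sample of $\nu_{k+1}$. By~\eqref{eq:dom} the error is at most $KB\,E\beta_k(e_i/B)$. Except with probability $e^{-ci}$ we have $e_i\geq iK/4$, and then $e_i/B\geq xsH/32$. So the error is at most $KB(e^{-xH/32}+e^{-ci})$.

Third, the restarted process now ends with law $\Psi_{|\omega|+a-i}$. By~\eqref{eq:Psi} and~\eqref{eq:crude}, its average distance from $\pi_{k+1}$ is at most $2e^{-12x}$.

Since $s'\geq\sqrt B/2$, $H\geq B^\epsilon$ and $x\geq L^2$, the errors add up to less than $e^{-x}$.
\end{proof}

\subsection{The variance}

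Set
$$m=\lfloor s'/10\rfloor,\qquad y_0=\sqrt{2Bv\log H},\qquad z=\lceil\bar\Sigma+y_0\rceil.$$
Note that $\sqrt Bs/25\leq m-1<m\leq\sqrt Bs/20$. A batch lasts about $mK$ units of time, and $\Sigma$ decorrelates in about $Bs$ units. So $M$ should behave like the maximum of about $H$ Gaussian variables, which is close to $z$.

\begin{lem}\label{lem:max}
We have $P(M>z+m)\leq L^{-10}$ and $P(M<z-m)\leq L^{-8}$.
\end{lem}
\begin{proof}
\emph{Upper bound.} Apply~\eqref{eq:bernstein} to $\Sigma(0)-\bar\Sigma$ with $y=y_0+m/2$. The denominator is at most $2Bv+2Bs^2L^{-10}$, and $y^2=2Bv\log H+y_0m+m^2/4$. Since $v\leq s^2$ and $\log H\geq\epsilon L$, we have $y_0m\geq2BvL^{1/3}$. Also $m^2/4\geq(\log H+L^{1/3})\,2Bs^2L^{-10}$. Therefore
\begin{equation}\label{eq:point}
P(\Sigma(0)>z+m/2)\leq2H^{-1}e^{-L^{1/3}}.
\end{equation}

Next let $0\leq t\leq L^{-12}Bs$. The increment $\Sigma(t)-\Sigma(0)$ is a sum of $B$ independent copies of $Z=X_k(t/B)-X_k(0)$. This variable is centered and is at most the number of added particles, so $E|Z|\leq2L^{-12}s$. With~\eqref{eq:trunc} this gives $EZ^2\leq5L^{-10}s^2$. Then~\eqref{eq:bernstein} yields
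\begin{equation}\label{eq:increment}
P(\Sigma(t)-\Sigma(0)>m/4)\leq e^{-L^2}.
\end{equation}

Except with probability $e^{-cm}\leq e^{-L^2}$ we have $e_m\leq2mK$. In $[0,2mK]$ take a coarse grid of spacing $L^{-12}Bs$ and a fine grid of spacing $m/8$, both starting at $0$. They have at most $HL^{12}$ and $17K$ points respectively. Use~\eqref{eq:point} at each coarse point. Use~\eqref{eq:increment} between each fine point and the last coarse point before it. During the time $m/8$ after a fine point, $\Sigma$ rises by at most the number of entries, which exceeds $m/4$ with probability at most $e^{-L^2}$. Altogether
$$P(M>z+m)\leq2L^{12}e^{-L^{1/3}}+40Ke^{-L^2}\leq L^{-10}.$$

\emph{Lower bound.} We claim that
$$q:=P(\Sigma(0)\geq z-m)\geq P\big(\Sigma(0)-\bar\Sigma\geq y_0-(m-1)\big)\geq H^{-1}e^{L^{1/3}}.$$
If $y_0\leq(m-1)/2$, Chebyshev's inequality shows that the middle probability is at least $1/2$. Otherwise $v\geq s^2/L^2$, and~\eqref{eq:trunc} gives $E|X_k-EX_k|^3\leq3L^2sv$. The Berry--Esseen error for $\Sigma(0)$ is then at most $CL^3/\sqrt B\leq H^{-1}$; here we use $H\leq B^{1/2-\epsilon}$. The normalized threshold is at most $\sqrt{2\log H}-1/25$. The standard Gaussian tail at that point is at least $2H^{-1}e^{L^{1/3}}$. This proves the claim.

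Let $J=\lceil H/(100L^2)\rceil$, and observe the interior at the times $jL^2Bs$ for $0\leq j<J$. These times are at most $mK/4$, which is less than $e_m$ except with probability $e^{-cm}$. By (c) at level $k$ and the Markov property, the observations are within total variation $JBe^{-L^2}$ of independent ones. Hence
$$P(M<z-m)\leq e^{-qJ}+JBe^{-L^2}+e^{-cm}\leq L^{-8}.\qedhere$$
\end{proof}

\begin{proof}[Proof of {\rm(a)} at level $k+1$]
Apply~\eqref{eq:window} with $I=\lceil L^2\rceil$, and use~\eqref{eq:crude} for the values above $z+m+Im\geq\bar\Sigma+Ls'$. With Lemma~\ref{lem:max} this gives $P(|N-z|>2m)\leq4L^{-8}$. Since $|z-\bar\Sigma|\leq Ls'$,
$$E(N-z)^2\leq4m^2+(2Ls')^2\cdot4L^{-8}+E\big[(N-z)^2;\,|N-\bar\Sigma|>Ls'\big].$$
The first term is at most $s'^2/25$. The other two are at most $s'^2/4$ each, the last by~\eqref{eq:crude}. This proves (a) and completes the proof of Proposition~\ref{prop:induction}.
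\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

From here on, constants may depend on $B$, $K$ and $\lambda$.

\begin{proof}[Proof of Theorem~\ref{theo:hyper}(i)]
By~\eqref{eq:dompi} and Proposition~\ref{prop:induction}(a),
$$\Var_\pi(N_n)\leq g\,\Var_{\nu_n}(N_n)\leq gBs_{n-1}^2=4g\,(B/4)^n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hyper}(ii)]
It suffices to show that Poisson$(\zeta_c)$ particles do not fixate. Indeed, couple the Poisson configurations increasingly in $\zeta$. On each finite set they agree with the critical one once $\zeta$ is close enough to $\zeta_c$. The odometer at the origin then tends to infinity as $\zeta\up\zeta_c$, and Theorems~\ref{theo:universal} and~\ref{theo:density} apply.

By~\eqref{eq:contract} with $f=\xi(0)$ and Proposition~\ref{prop:induction}(a), we have $|EX_l-\zeta_cB^l|\leq Cs_l$. Hence
\begin{equation}\label{eq:second}
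E(X_l-\zeta_cB^l)^2\leq CB^l.
\end{equation}
Give the closed block $V_l$, with $l\geq1$, its Poisson$(\zeta_c)$ particles and $\lceil t\rceil$ more at $V_l^\dn$. By Lemma~\ref{lem:sampling}(ii), \eqref{eq:second} and Chebyshev's inequality, at least $t/2$ particles leave it, except with probability $CB^l/t^2$. Except with a further probability $C/t$, the gate $V_l^\up$ then uses at least $Kt/4$ downward instructions, and $V_l^\dn$ sends at least $Kt/(8B)$ particles to $V_{l-1}^\dn$.

Fix $A\geq1$ and put $t_l=AB^{l/2}(H/8)^{n-l}$, so that $t_{l-1}=Kt_l/(8B)$. The failure probabilities for $t=t_l$, summed over $1\leq l\leq n$, are at most $C/A$. Choose $A$ so that this is at most $1/2$. By monotonicity, there is an event of probability at least $1/2$, depending only on the closed block $V_n$, with the following property: if $V_n^\dn$ receives at least $t_n$ particles from outside that block, then the origin receives at least $t_0=A(H/8)^n$ particles.

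Now consider another child of $V_{n+1}$. By the central limit theorem, Lemma~\ref{lem:sampling}(ii) and~\eqref{eq:second}, its stabilization releases at least $4Bt_n=4AB^{1+n/2}$ particles with probability bounded below uniformly in $n$. The gates of $V_{n+1}$ send each of them to $V_n^\dn$ with probability at least $1/(2B)$. All of this is independent of the closed block $V_n$. So the origin receives at least $A(H/8)^n$ particles with probability bounded below. Letting $n\to\infty$ and using the $0$--$1$ law of Section~\ref{sec:density}, we conclude that ARW does not fixate.
\end{proof}

\end{document}
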